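\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,mathrsfs,amssymb,amsthm,array,booktabs}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\title{Ordered points on the line and the nonexistence of ball quotient compactifications for arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The GIT quotient of seven ordered points on $\PP^1$ with equal weights is shown not to be the minimal compactification of a complex ball quotient by any lattice, and the same is shown for every $n\ge9$.
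Thus, for $n\ge5$, the quotient of $n$ points is such a compactification exactly when $n=5,6,8$.
Nakano and Matsukawa proved the nonexistence for arithmetic lattices; we remove that hypothesis.
A nonarithmetic lattice has a Galois conjugate whose period map is a holomorphic self-map of the ball but not an isometry.
The loss of degree under this map satisfies an integrality condition, which bounds the automorphic class from below.
The bound is then compared with the normal bundles of fixed curves.
\end{abstract}

\section{Introduction}

For $n\ge5$, consider the GIT quotient
\[
X_n=(\PP^1)^n/\!/_{\cO(1,\ldots,1)}\mathrm{SL}(2,\C)
\]
of $n$ labeled points.
Given a lattice $\Gamma\subset\mathrm{PU}(1,d)$ with $d\ge2$, write $(\B^d/\Gamma)^*$ for the normal projective variety obtained by adding one point at each cusp \cite{Mok}.
It is $\B^d/\Gamma$ itself if $\Gamma$ is cocompact, and the Baily--Borel compactification if $\Gamma$ is arithmetic.
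Our result is the following.

\begin{theorem}\label{main}
Let $n=7$ or $n\ge9$.
No lattice $\Gamma\subset\mathrm{PU}(1,n-3)$, arithmetic or not, satisfies
\[
X_n\simeq(\B^{n-3}/\Gamma)^*.
\]
\end{theorem}

No condition is placed on the torsion of $\Gamma$, on the branch divisor, or on the isomorphism.
For arithmetic $\Gamma$ the theorem is due to Nakano and Matsukawa: see \cite[Theorem~1.1]{NM7} for $n=7$ and \cite[Theorem~1.1]{NMW} for $n\ge9$.
We use those two theorems and prove the nonarithmetic case, which they leave open.
Since Deligne and Mostow \cite{DM} realize $X_5$, $X_6$ and $X_8$ as ball quotients, the classification for equal weights is now unconditional.

\begin{corollary}
For $n\ge5$, the variety $X_n$ is the minimal compactification of a ball quotient of finite volume if and only if $n\in\{5,6,8\}$.
\end{corollary}

The theorem of \cite{NMW} also covers unequal weights for arithmetic lattices; we do not treat unequal weights.

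Here is the plan.
Section~\ref{s-geom} sets up degree formulas for curves fixed by irreducible reflection groups, and Section~\ref{s-exist} shows that such a curve exists.
The formulas are those of \cite{NMW}, rederived for arbitrary lattices.
In \cite{NM7,NMW}, arithmeticity restricts the possible stabilizers and supplies volume formulas.
We replace it by the period map of a Galois conjugate, an object familiar from modular embeddings \cite{CW,KM,BU}.
Section~\ref{s-galois} proves that the conjugation fixes the characters of almost all stabilizers.
Section~\ref{s-planes} deduces, with the Schwarz lemma, a lower bound for the automorphic class.
This settles $n\ge9$ in Section~\ref{s-large}.

Seven points need a sharper bound, proved in Section~\ref{s-seven}.
The new obstacle is a coincidence plane that is itself a compact ball quotient of small volume.
We remove it by computing the first cohomology of a unitary conjugate of its lattice.
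What remains is a configuration of stabilizers that is excluded by a numerical lemma of \cite{NM7}.
Two further devices are taken from \cite{NM7}: the curvature estimate with vanishing orders in Lemma~\ref{gauss}, and the count of nine tangent directions in Lemma~\ref{g333}.

\section{Geometry and preliminary comparisons}\label{s-geom}

Throughout, $n=7$ or $n\ge9$, and
\[
X=X_n,\qquad d=n-3,\qquad r=d-1,\qquad h=\lfloor n/2\rfloor,\qquad H=-K_X .
\]

\subsection{Curves in the GIT quotient}

The facts in this subsection come from \cite[Propositions~2.2--2.8]{NMW} and involve no lattice.
The class $H$ is ample.
For odd $n$ the variety $X$ is smooth.
For even $n$ it has Picard number one, and its singular points are cones over $\PP^{h-2}\times\PP^{h-2}$.

Let $M_i$ be the relative tangent line at the $i$th marked point.
For $|I|<n/2$, let $Z_I$ be the closure of the locus where the points labeled by $I$ coincide.
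Its normal bundle in the smooth locus is $M_I^{\oplus(|I|-1)}$, where $M_I=M_i$ for $i\in I$.
Moving the $j$th point gives a rational curve $\gamma_j$ on which $M_j$ has degree $2$ and the other $M_i$ are trivial.
There is a rational curve $\beta_I\subset Z_I$ on which $M_i$ has degree $-1$ for $i\in I$ and $1$ otherwise.

\begin{proposition}\label{git}
Let $\phi:C\to X$ be a nonconstant map from a smooth projective curve to the smooth locus, and put $a=\deg\phi^*H$.
The labels $i$ with $\deg\phi^*M_i<0$ form a set $I$ of $\ell<n/2$ coincident labels with a common degree $-e$; put $e=0$ if $\ell=0$.
There are $\delta_j\ge0$, integral if $\ell>0$, with
\[
[C]=e[\beta_I]+\sum_{j\notin I}\delta_j[\gamma_j],\qquad a=(n-2\ell)e+2\delta,\qquad\delta=\sum\delta_j .
\]
If $\ell=0$, then $\phi^*T_X$ is nef.
If $\ell\ge1$, then $\phi^*T_X=\mathcal F\oplus\phi^*M_I^{\oplus(\ell-1)}$, where $\mathcal F$ is a quotient of a sum of line bundles of degree at least $e$.
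In both cases a quotient bundle $Q$ of rank $k$ satisfies
\begin{equation}\label{quot}
\deg Q\ge\max(-k,\ k+2-2\ell)\,e .
\end{equation}
\end{proposition}

We call $Z_I$ a \emph{coincidence space} if $|I|$ is the largest integer less than $n/2$.
Then $Z_I\simeq\PP^{h-1}$, the curve $\beta_I$ is a line, and $M_I=\cO(-1)$ on the smooth locus of $X$.
Let $n$ be odd.
Then $H\cdot\beta_I=1$ for these lines, they span the cone of curves, and $\ell=h$ implies $\delta=0$.
Comparing degrees gives
\begin{equation}\label{classes}
[\gamma_j]=[\beta_J]+[\beta_{J'}],\qquad [\beta_I]=[\beta_J]+\sum_{i\in J\setminus I}[\gamma_i],
\end{equation}
where $|J|=|J'|=h$, the sets $J,J',\{j\}$ partition the labels, and $\varnothing\ne I\subset J$.

For $n=7$ we speak of \emph{coincidence planes}.
Each meets four others, in one point each.
A quotient of $\phi^*T_X$ of rank $2$ and negative degree is the normal bundle of a coincidence plane containing $\phi(C)$, and so has degree $-2a$.
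A curve with $a\le2$ is a line or conic in a coincidence plane, or a curve $\gamma_j$.

\subsection{Stabilizers and cusps}

Assume from now on that $X=(\B/\Gamma)^*$.
Here $\B$ is the set of negative lines in a Hermitian space $V$ of signature $(1,d)$.
Let $\cL$ be the tautological line bundle, $\omega$ its Chern form, and $L$ its ample class on $X$.
The branch divisor $\Delta$ satisfies $K_X+\Delta=(d+1)L$, so $\Delta\ne0$.

The stabilizer $\cP$ of a cusp is an extension of a finite \emph{horizontal group} $F\subset\mathrm U(r)$ by a Heisenberg lattice $N$.
Near the cusp, $X$ is the quotient by $F$ of the cone over a polarized abelian variety $(A,\Theta)$, and the metric of $\cL$ has logarithmic growth \cite{Mok}.
Degrees of $L$ are therefore integrals of $\omega$.
Fixed loci of finite subgroups give subcones.
Hence the closure in $X$ of the image of a fixed ball is a subvariety, which we call a \emph{stratum}, and the stabilizer of that ball acts on it as a lattice.

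The link of a singular point of $X$ has $b_2=1$, so these points are cusps.
Consequently the stabilizer $G_x$ of each $x\in\B$ is a reflection group; we call these groups \emph{finite stabilizers}.
We lift each reflection to $V$ so that it is the identity on its mirror.
Then $G_x$ acts trivially on $\cL_x$.
Parabolic subgroups of $G_x$, in particular its irreducible factors, are again finite stabilizers.
The \emph{type} of a stratum is its generic stabilizer $P$.
An irreducible factor of $P$ is \emph{absorbed} at $x$ if it is properly contained in an irreducible factor of $G_x$.

We use Shephard--Todd notation and the tables of \cite[Appendix~C]{OT}.
An irreducible proper parabolic subgroup of an irreducible group lies in an irreducible parabolic subgroup of rank one more.
For $r=3$ and $r\ge5$, the inclusions of irreducible parabolic subgroups of rank $r$ in irreducible groups of rank $r+1$ are those of $A_r$, the inclusions $G(m,p,r)\subset G(m,p,r+1)$, and
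\begin{equation}\label{incl}
\begin{gathered}
B_3\subset F_4,G_{29};\quad H_3\subset H_4;\quad G(4,4,3)\subset G_{29};\quad G(4,2,3)\subset G_{31};\quad G_{25}\subset G_{32};\\
D_5\subset E_6;\quad D_5,G(3,3,5),G_{33}\subset G_{34};\quad D_6,E_6\subset E_7;\quad D_7,E_7\subset E_8 .
\end{gathered}
\end{equation}
Monomial groups $G(m,p,r)$ always have $m\ge2$; they include $B_r$ and $D_r$.

\begin{lemma}\label{cusp}
A cusp is a smooth point of $X$ if and only if $F$ is an irreducible reflection group.
In that case $\cP$ is generated by reflections, and the cone is $\C^d$ with positive weights.
\begin{enumerate}
\item[\rm(a)] Let $F$ be monomial.
There are points $P_i\in\PP^1$, orders $(m_i)$ equal to $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and divisors $p_i\mid m_i$ with the following property.
The cone arises from the space of binary forms of degree $r$ by extracting a $p_i$th root of the value at each $P_i$.
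The irreducible stabilizers of rank $r$ near the cusp are the groups $G(m_i,p_i,r)$, over the forms with an $r$-fold root at $P_i$.
\item[\rm(b)] Otherwise $F$ is itself a finite stabilizer near the cusp, and $F$ and the weights appear in Table~\ref{data}.
\end{enumerate}
\end{lemma}

\begin{proof}
The second cohomology of the link is $(H^2(A,\mathbb Q)/\Theta)^F$.
For a reflection group $F$ it vanishes exactly when $F$ is irreducible.
If the link is a sphere, then $\cP$ is generated by elements with fixed points, hence by reflections.
This gives the first assertions.

(a) This is the description by symmetric powers in \cite[Section~3]{Rains}; we keep track of the reflections of $\cP$.
Choose horizontal coordinates in which the hyperplanes $z_i=z_j$ are mirrors.
Let $W$ be the set of affine maps $g$ of $\C$ such that $z_1=g(z_2)$ is a mirror.
Reflecting $z_2=g'(z_3)$ in $z_1=g(z_2)$ shows that $W$ is a group.
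The horizontal affine group lies in the wreath product $W\wr\mathfrak S_r$, so $W$ is crystallographic and $\C/W$ is one of the four orbifolds listed.
Lift all reflections of $W\wr\mathfrak S_r$ to reflections of $\B$.
They generate a group $\cP'$ that normalizes $\cP$, with finite abelian quotient.
The punctured cone of $\cP'$ is a simply connected $\C^*$-bundle over $\mathrm{Sym}^r\PP^1$, hence the space of nonzero binary forms.
That of $\cP$ is a simply connected cover of it, branched only along the independent hyperplanes of forms vanishing at $P_i$.
It is therefore the stated Kummer cover.

(b) The horizontal affine group is crystallographic, which excludes $H_3$ and $G_{27}$.
Each remaining $F$ is generated by $r$ reflections, and every class of reflections of $F$ comes from $\cP$.
The mirrors of $r$ lifted generators meet, which gives the stabilizer $F$.
Every reflection $s$ of $F$ satisfies $ss's=s'ss'$ with a reflection $s'$ having a different mirror.
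So every affine reflection is conjugate to the image of a reflection of $\cP$.
Thus the $\C^*$-action on the cone has no isotropy in codimension one, and the weights are those of the weighted projective space $A/F$.
They are tabulated in \cite[Section~4]{Rains}.
\end{proof}

\subsection{Fixed curves}

A \emph{fixed curve} is the normalization $\phi:C\to X$ of a stratum whose type $T$ is irreducible of rank $r$.
By Lemma~\ref{cusp} it lies in the smooth locus.
Let $e_1\le\dots\le e_r$ be the degrees of $T$, and put
\[
d_T=\sum e_j,\qquad a=\deg\phi^*H,\qquad t=\deg\phi^*L,\qquad x=g(C)-1 .
\]
We attach $\ell,e,\delta$ to $C$ as in Proposition~\ref{git}, and denote by $\cN$ the quotient of $\phi^*T_X$ by the saturated tangent line.

A \emph{special point} $z\in C$ is a cusp, a \emph{product point} with stabilizer $T\times\mu_\epsilon$, or an \emph{irreducible point}, whose stabilizer is irreducible of rank $d$.
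Near $z$, the variety $X$ has homogeneous coordinates $\Phi_i$ of weights $b_i$.
Let $u$ be the coordinate of weight one on the fixed disk, or on the ray of the cone, and let $u^\epsilon$ be the parameter of $C$.
Put
\[
(\alpha_z,w_z)=\Bigl(1-\frac1\epsilon,\ \frac{\sum b_i-d_T-1}\epsilon\Bigr)\ \text{ in the interior},\qquad
(\alpha_z,w_z)=\Bigl(1,\ \frac{\sum b_i}\epsilon\Bigr)\ \text{ at a cusp}.
\]
At a product point $w_z=\alpha_z$.
We write $\sigma$ for the sum of $\alpha_z$ over the product points, so $\sigma=0$ or $\sigma\ge1/2$.

Let $S$ be a set of basic invariants of $T$ whose span, modulo decomposable invariants, is preserved by the normalizer of $T$.
Let $e(S)$ be the sum of their degrees.
Their differentials define a quotient bundle $Q_S$ of $\cN$ of rank $|S|$.
We write $q_k=\deg Q_S$ when $S$ consists of the $k$ invariants of greatest degree.

\begin{lemma}\label{degrees}
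One has
\begin{equation}\label{deg}
2t=2x+\sum_z\alpha_z,\qquad a=-(d_T+2)t+\sum_zw_z,\qquad\deg Q_S=-e(S)t+\sum_z\Lambda_z(S).
\end{equation}
Here $\Lambda_z(S)=0$ at product points.
Otherwise it equals $(b-e(S))/\epsilon$ in the interior and $b/\epsilon$ at a cusp, where $b$ is the sum of some $|S|$ of the weights.
In particular, if $w_z\ge c\Lambda_z(S)$ for all $z$, then
\begin{equation}\label{basic}
a\ge\bigl(c\,e(S)-d_T-2\bigr)t+c\deg Q_S .
\end{equation}
\end{lemma}

\begin{proof}
The first formula is Gauss--Bonnet.
The conormal bundle of the disk in $\B/T$ has the frame $dg_j$, where the $g_j$ are the basic invariants.
It is a direct sum of bundles $\cL^{e_j}$ tensored with unitary flat bundles.
Away from the special points, $\B/T\to X$ is \'etale along the disk.
At an interior point, homogeneity gives $dg_j=\sum_ic_{ji}u^{e_j-b_i}d\Phi_i$ along the disk, with constants $c_{ji}$.
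At a cusp it gives $dg_j=\sum_ic_{ji}u^{-b_i}d\Phi_i$, and the norms of $dg_j$ and $du/u$ grow at most logarithmically.
The pole order of $\bigwedge_Sdg_j$ in the parameter $u^\epsilon$ is $\Lambda_z(S)$, which proves the last formula.
In the same way, $\bigwedge d\Phi_i$ vanishes to order $w_z$ relative to $du\wedge\bigwedge dg_j$, with $du/u$ in place of $du$ at a cusp.
This proves the second.
\end{proof}

Adding the first two formulas gives
\begin{equation}\label{reduced}
a+d_Tt+2x=\sum_z(w_z-\alpha_z),
\end{equation}
to which product points do not contribute.
In Table~\ref{data} and below, we bound $\Lambda_z(S)$ by taking the largest weights.

\begin{table}[htbp]
\centering\small
\begin{tabular}{l|l|l|c|c|l}
$T$&degrees&irreducible point&$\epsilon$&$w$&cusp weights for $F=T$\\\hline
$A_r$&$2,\ldots,d$&$A_d$&1&$d$&$1,\ldots,1$\\
$H_3$&$2,6,10$&$H_4$: $2,12,20,30$&2&$45/2$&none\\
$G_{24}$&$4,6,14$&none&&&$1,2,4,7$\\
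$G_{25}$&$6,9,12$&$G_{32}$: $12,18,24,30$&6&$28/3$&$1,2,2,3$\\
$G_{26}$&$6,12,18$&none&&&$1,2,3,4$ or $1,3,4,6$\\
$G(4,2,3)$&$4,6,8$&$G_{31}$: $8,12,20,24$&4&$45/4$&Lemma~\ref{cusp}(a)\\
$D_5$&$2,4,5,6,8$&$E_6$&1&$16$&Lemma~\ref{cusp}(a)\\
$G_{33}$&$4,6,10,12,18$&$G_{34}$&6&$27/2$&$1,1,3,3,4,6$\\
$G_{34}$&$6,12,18,24,30,42$&none&&&$1,3,4,6,7,9,12$\\
$E_6$&$2,5,6,8,9,12$&$E_7$&2&$27/2$&$1,1,1,2,2,2,3$\\
$E_7$&$2,6,8,10,12,14,18$&$E_8$&2&$57/2$&$1,1,2,2,2,3,3,4$\\
$E_8$&$2,8,12,14,18,20,24,30$&none&&&$1,2,2,3,3,4,4,5,6$
\end{tabular}
\caption{Local data. At a cusp with $F=T$ one has $\epsilon=1$, so $w$ is the sum of the weights.}\label{data}
\end{table}

For $T=G(m,p,r)$, let $g_j$ be the elementary symmetric functions of the $y_i^m$ and let $g_*=(y_1\cdots y_r)^{m/p}$.
Unless $T=G(3,3,3)$, the normalizer is monomial and $Q_*=Q_{\{g_*\}}$ is defined.
Call a special point \emph{monomial} if it has stabilizer $G(m,p,d)$ or is a cusp as in Lemma~\ref{cusp}(a).

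\begin{lemma}\label{mono}
At a monomial point there is a positive integer $\nu$ with
\[
\Lambda(g_*)=\frac\nu p,\qquad\Lambda(g_{r-1},g_*)=\nu+\frac\nu p,\qquad w\ge\Bigl(r-1+\frac1p-\frac1m\Bigr)\nu,
\]
and $\Lambda(g_{r-1})=\nu$ if $p>1$.
In the interior, $\phi$ is immersed, $\nu=1$, $\epsilon=m$ and $w=r+1/p-1/m$.
If $T\ne G(3,3,3)$ and all special points are monomial or product points, then
\begin{equation}\label{monoineq}
a\ge\Bigl(m\binom r2-r-2\Bigr)t+\Bigl(p(r-1)+1-\frac pm\Bigr)\deg Q_* .
\end{equation}
\end{lemma}

\begin{proof}
In the interior use the invariants $v+g_1,\ vg_1+g_2,\ \ldots,\ vg_{r-1}+g_*^p,\ u^{m/p}g_*$, where $v=u^m$.
At a cusp, let $T$ lie over $P_1=0$, and put $\nu=\operatorname{lcm}_{i\ne1}p_i$.
The coefficients of the binary form have weight $\nu$ in the parameter $\zeta$ of $C$.
Modulo decomposable invariants, the root of the value at $P_1$ is a multiple of $\zeta^{\nu/p}g_*$, and the next coefficient is a multiple of $\zeta^\nu(g_{r-1}+cg_*^p)$.
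If there are $k$ cone points, then $w=\nu(d-k+\sum1/p_i)$, and $\sum_{i\ne1}1/p_i\ge\sum_{i\ne1}1/m_i=k-2-1/m$.
Finally, $d_T=m\binom r2+rm/p$, and \eqref{basic} gives \eqref{monoineq}.
\end{proof}

Suppose that $T=G(3,3,3)$, and that $C$ has $R$ irreducible points and $s$ cusps, all cusps having $m_i=p_i=3$.
Such a cusp has weights $1,1,1,3$ and $\nu=3$.
Then \eqref{deg} gives $a=-14x-\frac53R-s-6\sigma$, so $x=-1$ and
\begin{equation}\label{e333}
a=14-\tfrac53R-s-6\sigma,\qquad q_1=6-R-3\sigma,\qquad 2t=\tfrac23R+s+\sigma-2 .
\end{equation}

\section{Existence of a fixed curve}\label{s-exist}

Call an irreducible finite stabilizer \emph{persistent} if it has rank at most $d-2$ and is never absorbed.
The next lemma adapts \cite[Proposition~2.14]{NMW}.

\begin{lemma}\label{persistent}
A persistent group $P$ exists only if $n=7$.
It then has rank $2$ and two equal degrees $e_P$, so it is $G(e_P,2,2)$ with $e_P\ge4$, or $G_7$, $G_{11}$, $G_{19}$ with $e_P=12,24,60$.
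Its stratum is a coincidence plane, on which $L=\cO(1/e_P)$.
Moreover, every fixed curve has an irreducible point or a cusp.
\end{lemma}

\begin{proof}
Let $k$ be the rank of $P$.
Along its ball all stabilizers have the form $P\times G'$.
So the normalized stratum $Y$ is immersed away from the cusps, and its normal bundle is a sum of powers $\cL^{-e_j}$ tensored with unitary flat bundles.
Complete curves missing the cusps cover $Y$.
On each of them Proposition~\ref{git} makes this negative bundle a quotient of $M_I^{\oplus(\ell-1)}$.
Hence $\ell>k$ and $Y\subset Z_I$, and dimensions give $Y=Z_I$ and $\ell=k+1$.
The normal bundle $M_I^{\oplus k}$ is semistable on curves, so the degrees of $P$ are equal.
By the classification, $k\le2$.
Also $M_I=-e_PL$.
If $n>2\ell+2$, then $Z_I$ contains a curve $\gamma_j$ on which $M_I$ is trivial, which is absurd.
This leaves $n=7$ and $k=2$.

For a fixed curve with only product points, the same argument gives $\ell>r$, contrary to $\ell<n/2$.
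\end{proof}

\begin{lemma}\label{nocusp}
Let $n=7$ and $T=G(m,p,3)\ne G(3,3,3)$ with $m\ge3$.
Suppose that $C$ has no cusp and that its $R$ irreducible points are monomial.
Then $T=G(3,1,3)$ and $R>6t$.
\end{lemma}

\begin{proof}
Put $k=mt$.
By Lemma~\ref{mono}, $\cN$ has a filtration with successive degrees
\[
h_1=R-k,\qquad h_2=R-2k,\qquad h_*=(R-3k)/p,
\]
the last being that of $Q_*$, and their sum is $a+2x$.
In particular $k\in\Z$.

Suppose $h_2+h_*<0$.
Then the corresponding quotient is $\phi^*\cO(-1)^{\oplus2}$, so $h_2+h_*=-2a$ and $h_*\ge-a$.
For $p=1$ this contradicts $h_2>h_*$.
For $p>1$ both lines are quotients, so $h_2=h_*=-a$.
Then $k=(p-1)a$, $R=(2p-3)a$ and $2x=(p-5)a$, and \eqref{deg} gives
\[
\sigma=a\Bigl(\frac{4p-5}m-(3p-8)\Bigr).
\]
For $p=2$ the genus is negative, and for $p\ge4$ we get $\sigma<0$.
For $p=3$ we get $a=1$ and $\sigma=7/m-1$ with $m\ge6$, which is impossible.

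Thus $h_2+h_*\ge0$, whence $R\ge2k+1$.
The relation $2k=2mx+(m-1)R+m\sigma$ gives $x=-1$ and $(2m-4)k\le m+1$.
If $m\ge4$, then $k=1$, $R=3$ and $m\le5$.
For $m=4$ we get $\sigma=1/4$.
For $m=5$ we get $a=5$ and $(h_1,h_2,h_*)=(2,1,0)$, so $\cN$ is nef but not ample.
This forces $\ell=0$.
The seven degrees of the $M_i$ are then nonnegative, have sum $5$, and have the same parity, which is impossible.
\end{proof}

\begin{lemma}\label{isolated}
Let $n=7$.
Every reflection has order $2$, $3$, $4$ or $6$, and a reflection lying in no irreducible stabilizer of rank $3$ has order $2$.
If all reflections have order $2$, there is no persistent group.
\end{lemma}

\begin{proof}
By Lemmas~\ref{cusp} and~\ref{nocusp} and \eqref{incl}, a monomial stabilizer of rank $3$ has $m\in\{2,3,4,6\}$.
Primitive groups of rank $3$ have reflections of orders $2$ and $3$ only.

Let $D$ be the normalized stratum of a mirror of order $m$ that lies in no irreducible stabilizer of rank $3$.
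The mirror is absorbed only along disjoint divisors $E_j\subset D$ that cover planes of persistent groups, of degrees $k_j$.
The inertia along $E_j$ has order $k_j$, and $E_j|_{E_j}=-k_jL$.
As in Lemma~\ref{degrees}, the normal bundle of $D$ has class
\begin{equation}\label{ND}
N_D=-mL+\sum_j(1-m/k_j)E_j .
\end{equation}
The class $A=L+\sum E_j/k_j$ is nef and trivial on each $E_j$, so $N_D\cdot A^2=-mL\cdot A^2<0$.
Hence $N_D$ is negative on a covering family of curves.
By Proposition~\ref{git}, $D$ is a divisor of coincident points, say $Z_{\{1,2\}}$.

The planes in $D$ are the five $Z_{\{1,2,j\}}$.
A general curve $\gamma_j\subset D$ meets only $Z_{\{1,2,j\}}$, and $N_D\cdot\gamma_j=0$.
By \eqref{ND}, all five planes are among the $E_j$.
Let $\gamma\subset D$ be the curve obtained by moving the double point.
It satisfies $N_D\cdot\gamma=-K_D\cdot\gamma=2$ and $E_j\cdot\gamma=1$, so $L\cdot\gamma=3/m-\sum1/k_j$.
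The orbifold canonical class of $D$ is $4L$, and hence $4L\cdot\gamma\ge-2+\sum(1-1/k_j)$.
Therefore
\begin{equation}\label{five}
\sum_{j=3}^7\frac1{k_j}\le\frac4m-1 .
\end{equation}
So $m\le3$, which proves the first assertion.

The plane of a persistent group $P$ has a branch divisor of degree $3+3/e_P$, and its indices are orders of reflections.
Hence $e_P\mid36$, and Lemma~\ref{persistent} and the list of orders give $e_P\le12$.
The left side of \eqref{five} is then at least $5/12$, so $m=2$.
If all orders are $2$, then $P=G(4,2,2)$, and a branch divisor with coefficients $1/2$ cannot have degree $15/4$.
\end{proof}

\begin{corollary}\label{exists}
There is a fixed curve.
Hence $\Gamma$ has an irreducible finite stabilizer of rank $d$ or a smooth cusp.
\end{corollary}

\begin{proof}
There is a reflection, since $\Delta\ne0$.
Without fixed curves it would lie in a persistent group.
Then $n=7$ and all reflections have order $2$, contrary to Lemma~\ref{isolated}.
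\end{proof}

\section{Galois conjugates}\label{s-galois}

Lift $\Gamma$ to matrices whose determinants have finite order.
For $\tau\in\operatorname{Aut}(\C)$, let $V^\tau$ be the conjugate representation; it is irreducible.
We use two results, valid for every lattice in $\mathrm{PU}(1,d)$ with $d\ge2$.

First, $V^\tau$ underlies a polarized complex variation of Hodge structure on $\B$.
This follows from rigidity and the theorems of Simpson \cite{Simpson} and Mochizuki \cite{Mochizuki}; see also \cite[Section~4]{BU}.
The variation is unique up to a shift, so it is invariant under the whole lattice.
Second, the adjoint traces are totally real algebraic integers \cite[Theorem~1.3.1]{BU}.
By the Mostow--Vinberg criterion \cite[Theorem~2.3.1]{BU}, the lattice is therefore arithmetic if and only if $V^\tau$ is unitary for every $\tau$ that moves an adjoint trace.

\begin{lemma}\label{period}
Suppose that the lattice has an irreducible finite stabilizer of rank $d$ generated by reflections, or that $d\ge4$ and it has a smooth cusp.
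If $V^\tau$ is not unitary, then it has signature $(1,d)$.
After composing $\tau$ with complex conjugation if necessary, there is a holomorphic map $f:\B\to\B$ with $f(\gamma x)=\gamma^\tau f(x)$.
\end{lemma}

\begin{proof}
By irreducibility and Griffiths transversality, the nonzero Hodge indices form an interval.
At a point with an irreducible stabilizer of rank $d$, the Hodge decomposition is invariant under that group.
So the Hodge numbers are $1$ and $d$, and the period map is as claimed.

At a smooth cusp, a central element of $N^\tau$ is a transvection with an isotropic image line $I$.
The group $F$ is irreducible on $I^\perp/I$, so the signature is $(1,d)$.
The negative line of the Hodge decomposition defines an equivariant map $f:\B\to\B$.
The commutator pairing of $N$ is nondegenerate, so $N^\tau$ is a lattice in a Heisenberg group.
Thus $f$ induces a homotopy equivalence $\B/N\to\B/N^\tau$, and it has real rank at least $2d-1$ somewhere.
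If the negative line had Hodge summands on both sides, the relation $\theta\wedge\theta=0$ would make all components of the Higgs field $\theta$ proportional to one form.
Then $f$ would have real rank at most $2$.
Hence $f$ is holomorphic or antiholomorphic.
\end{proof}

We call $\tau$ \emph{admissible} if it has a holomorphic map $f$ as in the lemma, and \emph{essential} if moreover $f$ is not an isometry.
An equivariant isometry forces $\tau$ to fix the adjoint traces.

\begin{lemma}\label{meyer}
A lattice in $\mathrm{PU}(1,2)$ that contains a reflection and has rational adjoint traces is not cocompact.
\end{lemma}

\begin{proof}
It is arithmetic over $\mathbb Q$, and so is defined by a central simple algebra of degree $3$ over an imaginary quadratic field.
A reflection has a repeated eigenvalue, so this algebra is split.
An indefinite Hermitian form in three variables over such a field is isotropic, by Meyer's theorem.
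\end{proof}

\emph{From now on $\Gamma$ is nonarithmetic.}
By Corollary~\ref{exists} an essential $\tau$ exists.
For admissible $\tau$, let $L^\tau$ be the class of $f^*\omega$; we only evaluate it on complete curves that miss the cusps.
The Schwarz lemma gives $0\le f^*\omega\le\omega$.
If $df_x$ is isometric on a subspace, then $f$ is isometric on the geodesic ball tangent to that subspace \cite[Chapter~8]{Rudin}.

Every reflection lies in an irreducible finite stabilizer of rank at least $2$.
The roots of that group span a definite subspace of $V^\tau$, which must be positive.
So all roots stay positive, and $G_x^\tau$ acts trivially on the line $f(x)$.
In particular $f$ maps the ball fixed by $P$ to the ball fixed by $P^\tau$.
It is nonconstant on every fixed ball of positive dimension, because the lattice of that ball is Zariski dense.

We shall twice use the following remark.
Suppose that a dense open subset of a ball quotient is fibered by algebraic curves.
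The fundamental group of a general fiber has normal image in the lattice.
This image is nontrivial by Liouville's theorem, hence Zariski dense.

\begin{lemma}\label{conic}
If $\tau$ is essential, then $0<L^\tau\cdot\gamma_j<L\cdot\gamma_j$ for all $j$.
\end{lemma}

\begin{proof}
The curves $\gamma_j$ are the fibers of a forgetful map, so the group $\Gamma'$ of a general one is normal and Zariski dense.
If $f$ were constant on a lift of $\gamma_j$, then $\Gamma'^\tau$ would fix a point.
If $f$ were isometric on it, then by Calabi's rigidity theorem \cite{Calabi} it would agree there with an isometry $g$.
Then $\gamma^\tau=g\gamma g^{-1}$ on $\Gamma'$, hence on $\Gamma$, since $\Gamma'$ is normal with trivial centralizer.
Uniqueness of the Hodge structure would give $f=g$.
\end{proof}

Call a finite stabilizer \emph{twisted} if $\tau$ moves the character of its reflection representation $E$, that is, if $E^\tau\not\simeq E$.

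\begin{proposition}\label{twist}
Let $\tau$ be admissible.
An irreducible finite stabilizer of rank at most $r$ is twisted only if $n=7$ and it is persistent or equal to $G(4,4,3)$.
\end{proposition}

\begin{proof}
The proper parabolic subgroups of $G(4,4,3)$ are Weyl groups.
By Lemmas~\ref{persistent} and~\ref{isolated}, it is therefore enough to exclude a fixed curve of twisted type $T\ne G(4,4,3)$.

Such a curve has no cusp.
Indeed, take Siegel coordinates at a cusp in the source and in the target, and let $f_{\rm hor}$ be the horizontal component of $f$.
Average $f_{\rm hor}$ over a period of the commutator subgroup of $N$.
The result is a holomorphic map $\C^r\to\C^r$ with periodic differential, hence an affine map.
Its linear part is $T$-equivariant, and it is nonzero because $N^\tau$ is not abelian.
So $T$ is not twisted.

Let $j_z$ be the local degree of $f$ on the fixed disk, and let $t^\tau=L^\tau\cdot C>0$.
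The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
2t=2t^\tau+\sum_z\frac{j_z-1}{\epsilon_z}>\sum_z\frac{j_z-1}{\epsilon_z}.
\end{equation}
At an irreducible point, $j_z$ is at least the least degree of an equivariant polynomial map $E\to E^\tau$.
This degree is at least $2$, by Schur's lemma.
If $E^\tau=E^*$, it is one less than the least degree of an invariant \cite{Solomon}.
For $H_4$ it is $7$ \cite[Appendix~C]{GP}.
We obtain the following values, with $r\ge5$ in the last column.
\[
\begin{array}{c|cccccc}
&H_4&G_{32}&G_{34}\supset G_{33}&G_{31}&G(4,2,4)&G(m,p,d)\\\hline
j_z\ge&7&11&5&7&3&2\\
d_T(j_z-1)/2\epsilon_z\ge&27&45/2&50/3&27/2&9/2&r(r-1)/4+r/2p\\
w_z-\alpha_z&22&17/2&38/3&21/2&5/2&r-1+1/p
\end{array}
\]
In each column the second row exceeds the third by at least $1$.
There is an irreducible point by Lemma~\ref{persistent}, so \eqref{reduced} and \eqref{RH} give $a<1$.
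This excludes $H_3$, $G_{25}$, $G_{33}$ and $G(4,2,3)$.
It also excludes the monomial groups with $r\ge5$, since a twisted $G_{34}$ would contain a twisted $G_{33}$.
The other primitive groups of rank $r$ are Weyl groups or have no irreducible points.

There remain $G(3,1,3)$ and $G(3,3,3)$, by Lemma~\ref{nocusp}.
For both, \eqref{RH} gives $R<6t$, which excludes the first.
For the second, use \eqref{e333} with $s=0$.
Then $3\sigma\in\Z$, $3\mid R$, and $R+3\sigma>6$.
With $a\ge1$ this leaves $R=3$, $\sigma=4/3$ and $2t=4/3$.
The two product points have orders $(3,3)$ or $(2,6)$.
Since $\tau$ inverts $\mu_6$, we have $j_z\ge\epsilon_z-1$ there.
The last sum in \eqref{RH} is thus at least $1+2/3$, a contradiction.
\end{proof}

\section{The automorphic degree on the coincidence spaces}\label{s-planes}

Let $Z$ be a coincidence space, and let $\lambda$ and $\lambda^\tau$ be the degrees of $L$ and $L^\tau$ on a general line in $Z$.
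Either $Z$ is a stratum, or its generic stabilizer has rank less than its codimension.

\begin{lemma}\label{gauss}
Suppose that $Z$ is not a stratum.
Then $\lambda\ge1$, strictly if $n$ is odd and $Z$ contains a fixed curve.
For $n=7$ the following also hold.
\begin{enumerate}
\item[\rm(a)] If $Z$ contains a fixed curve, then $\lambda\ge1+a(e_1-1)/e_3$.
If $q_2<0$, then $\lambda\ge1+a$ for $T=H_3$, and $\lambda\ge1+5a/4$ for $T=G(4,2,3)$.
\item[\rm(b)] Let $\lambda=1$, and let $k\le1$ be the rank of the generic stabilizer.
Then $Z$ has no cusp and is the quotient of a geodesic ball $\B(V_0)$ by its stabilizer.
A space of covectors of dimension $2-k$ vanishing on $V_0$ is fixed by $G_x$ for every $x\in\B(V_0)$.
Moreover $\lambda^\tau\in\Z$ for admissible $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conormal bundle of $Z$ is a sum of copies of $\cO(1)$.
By the hypothesis on the rank, a general summand pulls back to a nonzero covector $d\Phi$ along the preimage of $Z$.
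Write $d\Phi=s\otimes\xi$, where $s\in\cL$ and $\xi\in V^*$ annihilates $\cL$.
Along a lift $x(v)$ of a line, $\xi$ annihilates $x$ and $x'$, so $\xi'$ annihilates $x$.
Thus $\xi$ and $\xi'$ lie in a positive definite subspace.
By the Cauchy--Schwarz inequality $\log\|\xi\|$ is subharmonic, and it is harmonic only if $\C\xi$ is constant.
Integrating over the line gives
\begin{equation}\label{curv}
\lambda\ge1+\sum_z\kappa_z,
\end{equation}
whenever $\|d\Phi\|=O(|v|^{\kappa_z})$ in a parameter $v$ of the line at $z$.
This applies to a general line through any given point.
One can take $\kappa_z>0$ at a zero of $d\Phi$, and at a cusp when $n$ is odd.

Near a general point of a fixed curve in $Z$, the equation $\Phi$ lies in the ideal of the basic invariants $g_j(y)$, of degrees $e_j$.
On a transversal line $g_j=O(v)$.
So $|y|=O(|v|^{1/e_r})$, and $d\Phi=O(|y|^{e_1-1})$.
This gives the strict inequality.
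It also gives the first part of (a), because a general line of the plane meets the curve in $a$ points.
If $q_2<0$, then $dg_2,dg_3$ span the conormal bundle of $Z$ along the curve.
Hence $\Phi\in(g_1^2,g_2,g_3)$, and $g_2,g_3=O(v^2)$ on the line.
With $c=\max(e_1,e_3/2)$ we get $|y|=O(|v|^{1/c})$, and we may take $\kappa=\min\bigl((e_2-1)/c,\ 1+(e_1-1)/c\bigr)$.
This is $1$ for $H_3$ and $5/4$ for $G(4,2,3)$.

In (b), equality holds in \eqref{curv} with no correction.
So $Z$ has no cusp, $d\Phi$ has no zero, and $\C\xi$ is constant on a component of the preimage of $Z$.
For $k=0$ there are two independent such covectors, and for $k=1$ the component also lies in a mirror.
It is therefore a geodesic ball.
Its quotient maps finitely and birationally, hence isomorphically, to $Z$.
The covector $d\Phi_x$ is $G_x$-invariant, so $G_x$ fixes $\xi$.
The stabilizer of the ball preserves $\C\xi$.
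Thus $f^*\cL\otimes\C\xi^\tau$ has trivial isotropy and descends to a line bundle of degree $\lambda^\tau$ on $Z$.
\end{proof}

\begin{lemma}\label{integral}
Suppose that $Z$ is a stratum of type $P$, and let $\tau$ be admissible.
\begin{enumerate}
\item[\rm(a)] One has $0<\lambda^\tau\le\lambda$ and $2(\lambda-\lambda^\tau)\in\Z$.
If $n$ is odd or $n=10$, then $\lambda-\lambda^\tau\in\Z$.
\item[\rm(b)] If $\tau$ is essential and each irreducible factor of $P$ is absorbed somewhere on $Z$, then $\lambda>\lambda^\tau$.
The hypothesis on $P$ holds if $Z$ contains a fixed curve or a smooth cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal D_T$ and $\mathcal D_N$ be the determinants of the tangent and normal bundles of the fixed ball.
Their classes are $-hL$ and $-(d-h+1)L$.
Define $\mathcal D_T^\tau$ and $\mathcal D_N^\tau$ in the same way for $P^\tau$, and pull them back by $f$.
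At a point whose stabilizer is not twisted, $\mathcal D_T^\tau\otimes\mathcal D_T^{-1}$ and $\mathcal D_N^\tau\otimes\mathcal D_N^{-1}$ have trivial isotropy.
If this holds along a general line, both bundles descend to it.
Then $h(\lambda-\lambda^\tau)$ and $(2h+2-n)(\lambda-\lambda^\tau)$ are integers, which proves (a).

Proposition~\ref{twist} leaves two exceptions, both with $n=7$, because two coincidence planes never meet in a curve.
If the line meets a stratum of type $G(4,4,3)$, the isotropy acts on $\mathcal D_T$ through $\mu_4$ and on $\mathcal D_T\otimes\mathcal D_N$ through $\mu_2$.
So it acts on $\mathcal D_N\otimes\mathcal D_T^{-1}$ through $\mu_2$, which $\tau$ fixes.
That bundle has class $L$, and again $\lambda-\lambda^\tau\in\Z$.
If $P$ is persistent, the isotropy on $\mathcal D_T$ comes from reflections that are not twisted.
Then $3(\lambda-\lambda^\tau)\in\Z$, and $\lambda\le1/4$ gives $\lambda=\lambda^\tau$.

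(b) Suppose $\lambda=\lambda^\tau$, so that $f$ is isometric on the fixed ball $\B(V_0)$.
Let a factor with root space $E_1$ be absorbed at $x$ into an irreducible group.
The root space of that group contains a nonzero vector tangent to $\B(V_0)$.
By Schur's lemma, $df_x$ is isometric on this root space.
Hence $f$ is isometric on $\B(V_0\oplus E_1)$.
If this holds for all factors, then at a point of $\B(V_0)$ the contraction $df$ preserves the lengths of a spanning set.
So $f$ is an isometry, a contradiction.

Along a fixed curve all factors are absorbed.
At a smooth cusp, let $U$ be the root space of $P$.
The roots of $F$ outside $U$ span a nonzero $F$-invariant subspace, so one of them is not orthogonal to $E_1$.
A mirror of $\cP$ with this root meets $\B(V_0)$ and absorbs the factor.
\end{proof}

\begin{proposition}\label{weak}
Every fixed curve satisfies the following bounds.
\begin{enumerate}
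\item[\rm(a)] If $n$ is odd, then $e<t$ and $a<2t+e$.
If $\ell=h$, then $a=e$; otherwise $t>(h-\ell)e+\delta$.
\item[\rm(b)] If $n$ is even, then $a<4t$ and $e<2t$.
If $n=10$, then $a\le2t$ and $e\le t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an essential $\tau$, and let $n$ be odd.
By Lemma~\ref{conic} and \eqref{classes}, of two coincidence spaces with disjoint label sets at least one has $\lambda>\lambda^\tau$.
That one has $\lambda\ge1$, by Lemmas~\ref{gauss} and~\ref{integral}.
Hence $L\cdot\gamma_j>1$ for all $j$, and $L\cdot\beta_I>h-|I|$.
Proposition~\ref{git} now gives (a) for $\ell<h$.
If $\ell=h$, the curve lies in a coincidence space, which has $\lambda>1$ by the same two lemmas.

Let $n$ be even.
The forms $\omega$ and $f^*\omega$ are exact near each cusp, since $\cP$ and $\cP^\tau$ preserve horospheres.
So $L$ and $L^\tau$ come from $H^2(X,\mathbb R)=\mathbb RH$.
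Thus $t=\lambda a/2$, and $\lambda>\lambda^\tau$ by Lemma~\ref{conic}.
Lemmas~\ref{gauss} and~\ref{integral} give $\lambda>1/2$, and $\lambda\ge1$ if $n=10$.
Finally $e\le a/2$.
\end{proof}

\section{Nine or more points}\label{s-large}

\begin{theorem}\label{large}
If $n\ge9$, no nonarithmetic lattice has quotient $X_n$.
\end{theorem}

\begin{proof}
By Corollary~\ref{exists} it suffices to exclude every type $T$ of rank $r\ge5$.
We proceed in the order below.
By \eqref{incl} and Lemma~\ref{cusp}, each irreducible point or cusp not listed for $T$ then lies on a fixed curve that has already been excluded.
Suppose that \eqref{basic} reads $a\ge c_1t+c_2\deg Q$, with $\deg Q\ge-e$.
Proposition~\ref{weak} gives a contradiction if $n$ is odd and $c_1-c_2\ge3$, if $n=10$ and $c_1-c_2>2$, or if $n$ is even and $c_1-2c_2\ge4$.

\emph{The groups $G_{34},E_8,E_7,E_6$.}
Table~\ref{data} gives
\[
\begin{array}{c|c|c|c|c}
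T&n&\deg Q&c_1&c_2\\\hline
G_{34}&10&q_1&13&7/2\\
E_8&12&q_1&20&5\\
E_7&11&q_1&9&9/2\\
E_6&10&q_5&4&6/5
\end{array}
\]
In each row $\deg Q\ge-e$ by \eqref{quot}; the last row uses $\ell\le4$.
All four are excluded.

\emph{The group $G_{33}$.}
Here $n=9$.
Let there be $s$ cusps and $R$ points of type $G_{34}$.
Since $w_z\le18\alpha_z$, we have $a\le-16t-36x$.
So $x=-1$ and $a\le36-16t$.
The invariant of degree $6$ has integral $\Lambda_z$, so $6t\in\Z$.
For the three greatest degrees, $\Lambda_z\le\frac{13}{17}(w_z-\alpha_z)$, and \eqref{reduced} gives
\[
17q_3\le13(a-2)-30t .
\]
If $\ell\le2$, then $q_3\ge e$, contrary to $a<2t+e$.
If $e\ge2$, then $t\ge13/6$ and $a<2$, which is absurd; so $e=1$.
For $\ell=3$ we have $a=3+2\delta$ and $q_3\ge-1$.
Hence $30t\le30+26\delta$, contrary to $t>1+\delta$.
For $\ell=4$ we have $a=1$ and $q_3\ge-3$, so $t=7/6$.
Then \eqref{reduced} reads $51s+38R=172$, which has no solution in nonnegative integers.

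\emph{Monomial groups other than $D_5$.}
Apply \eqref{monoineq}, in which $c_2\le m(r-1)$.
We get $c_1-c_2\ge r(r-4)\ge5$.
For even $n\ge12$ we have $r\ge8$, and $c_1-2c_2\ge(r-1)(r-4)-r-2\ge18$.

\emph{The group $D_5$.}
Here $n=9$.
Apart from product points, the curve has points of types $E_6$ and $D_6$ and cusps of weights $1,1,1,1,2,2$.
They have $w=16,5,8$, and for the four greatest degrees $\Lambda\le12,7/2,6$.
Thus $a\ge\frac{11}3t+\frac43q_4$.
If $\ell\le3$, then $q_4\ge0$, contrary to $a<3t$.
If $\ell=4$, then $q_4\ge-2a$, contrary to $a<t$.

\emph{The group $A_r$.}
Table~\ref{data} gives $c_2=d$ and $c_1=d(d-1)/2-1$ for $q_1$.
So $c_1-c_2\ge8$ for $d\ge6$, and $c_1-2c_2\ge17$ for $d\ge9$.
\end{proof}

\section{Seven points}\label{s-seven}

In this section $n=7$, and ``plane'' means coincidence plane.

\subsection{Reduction to reflections of order two}

\begin{lemma}\label{nonuniform}
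If $\Gamma$ is not cocompact, every plane that is a stratum has $\lambda>1$.
Hence $L-H$ is nef and there is no persistent group.
\end{lemma}

\begin{proof}
As $\Gamma$ contains unipotent elements, every $\tau$ is admissible up to complex conjugation.
Suppose that a stratum $Z$ has $\lambda\le1$.
Lemma~\ref{integral}(a) gives $\lambda^\tau=\lambda$ for all admissible $\tau$.
So each $f$ is isometric on the fixed ball, and the lattice of $Z$ has rational adjoint traces.
That lattice contains a reflection because $Z\simeq\PP^2$.
By Lemma~\ref{meyer}, $Z$ has a cusp, contrary to Lemma~\ref{integral}(b).
\end{proof}

\begin{proposition}\label{two}
All reflections have order $2$, and there is no persistent group.
Every fixed curve has one of the types
\[
A_3,\quad B_3,\quad G(4,4,3),\quad G(4,2,3),\quad H_3,\quad G_{24},\quad G(3,3,3).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{isolated} it suffices to prove the last assertion.
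Every line quotient of $\cN$ has degree greater than $-t$, by \eqref{quot} and Proposition~\ref{weak}.

Let $\Gamma$ be cocompact.
Lemmas~\ref{persistent} and~\ref{nocusp} leave only $G_{25}$ and $G(3,1,3)$ to exclude.
For these, \eqref{basic} gives $a\ge\frac{25}3t+\frac{28}9q_1$ and $a\ge13t+\frac{11}3q_1$, respectively.
Both contradict $a<3t$.

Otherwise $a\le t$ by Lemma~\ref{nonuniform}.
The group $G_{27}$ has neither irreducible points nor cusps.
For $G_{26}$ we get $a\ge4t+\frac73q_1>t$.
For $G_{25}$ we then get $a\ge\frac{23}5t+\frac85q_2$, and $q_2\ge-2a$ gives $21a\ge23t$.
For an unlisted $G(m,p,3)$ we have $m\in\{3,4,6\}$, and all irreducible points and cusps are now monomial.
Then \eqref{monoineq} gives $a>(3m-6-2p+p/m)t\ge t$.
\end{proof}

The finite stabilizers of rank $2$ are now $A_1^2$, $A_2$, $B_2$, $I_2(5)$ and $G(4,2,2)$.
The reduced branch divisor is $\mathscr B=10L+2H$, so $10\lambda\in\Z$ on every plane.

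\begin{lemma}\label{small}
\begin{enumerate}
\item[\rm(a)] If a plane with $\lambda\le1$ is a stratum, then $\Gamma$ is cocompact, $\lambda=1/2$, the type is $A_1^2$, and neither factor is absorbed along a curve.
\item[\rm(b)] If $\Gamma$ is cocompact, every fixed curve satisfies $a\le3t/2$.
\item[\rm(c)] If $\Gamma$ is not cocompact, every fixed curve satisfies $a<t$ or is a curve $\gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{integral}, some factor is never absorbed on the plane.
As there is no persistent group, the type is $A_1^2$.
The normal line of that factor has class $-2L$ and splits off from $\cO(-1)^{\oplus2}$, after a finite cover of a general line.
So $\lambda=1/2$.
An absorption along a curve would make the other normal line have degree greater than $-2\lambda=-1$.

(b) Every plane has $\lambda\ge1/2$, and of two planes with disjoint triples one has $\lambda\ge1$.
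So $L\cdot\gamma_j\ge3/2$, and $L\cdot\beta_I\ge2$ or $7/2$ for $|I|=2$ or $1$.
Apply Proposition~\ref{git}, and Proposition~\ref{weak} if $\ell=3$.

(c) First, $L\ne H$.
Otherwise every plane has $\lambda=1$, and $\lambda^\tau\in\Z$ by Lemmas~\ref{nonuniform} and~\ref{gauss}(b).
For essential $\tau$, Lemma~\ref{conic} then gives $L^\tau\cdot\gamma_j=1$ for all $j$.
But $2[\beta_I]=\sum_{j\notin I}[\gamma_j]-\sum_{j\in I}[\gamma_j]$, so $\lambda^\tau=1/2$, which is absurd.

By \eqref{classes}, a nef class that vanishes on two of the $\gamma_j$ vanishes on all of them, hence is zero.
A nef class that vanishes on $\beta_I$ with $|I|\le2$ is zero for the same reason.
So a fixed curve with $a=t$ has $\ell=0$ and only one nonzero $\delta_j$; it is a curve $\gamma_j$.
\end{proof}

\subsection{The group \texorpdfstring{$G(4,2,3)$}{G(4,2,3)}}

Suppose that a plane is a stratum of type $P$ through a point with stabilizer $G$ of rank $4$.
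Since the plane is smooth, its local ring is generated by two of the basic invariants of $G$.
Hence $|N_G(P)/P|$ is a product of two degrees of $G$.
For $H_4$ the orders for $P=A_1^2,A_2,I_2(5)$ are $8,12,20$, so no $P$ is possible.
For $G_{31}$ the orders for $P=A_1^2,A_2,G(4,2,2)$ are $32,24,96$, so $P=G(4,2,2)$.

\begin{proposition}\label{g423}
Every stratum of type $G(4,2,2)$ is a plane.
If $\Gamma$ is cocompact, there is none.
\end{proposition}

\begin{proof}
Such a stratum contains a fixed curve $C$ of type $G(4,2,3)$, and it is the only stratum of its type along $C$.
By Lemma~\ref{mono} and Table~\ref{data},
\begin{equation}\label{e423}
a\ge t+\tfrac32q_2 .
\end{equation}
If $C$ has no point of type $G_{31}$, put $\Sigma=\sum\nu_z$; then
\begin{equation}\label{split}
\deg Q_{\{g_2\}}=\Sigma-8t,\qquad\deg Q_*=(\Sigma-12t)/2,
\end{equation}
and their sum is $q_2$.
At a point of type $G_{31}$ the curve is not immersed, since all degrees are at least $2\epsilon$.
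If $C$ has no cusp, \eqref{basic} also gives $16a\ge40t+45q_1$ and $38a\ge50t+45q_3$, whence
\begin{equation}\label{e423c}
6a\ge10t+5(q_1+q_3).
\end{equation}

We claim that $q_2<0$.
By \eqref{e423} this holds if $a<t$.
If $\Gamma$ is cocompact and $\ell\le2$, then $q_1+q_3\ge0$ by \eqref{quot}, and \eqref{e423c} contradicts Lemma~\ref{small}(b).
By Lemma~\ref{small}(c) there remains $C=\gamma_j$ with $a=t=2$.
Then $q_2=0$ by \eqref{e423}, while \eqref{split} gives $q_2=\frac32\Sigma-28\ne0$.

So $C$ lies in a plane $Z$, with $q_2=-2a$, and \eqref{e423} gives $1<\lambda\le4$.
Without a point of type $G_{31}$, both degrees in \eqref{split} would equal $-a$, giving $a=4t$.
Hence there is such a point, and $a\ge3$.
By Lemma~\ref{gauss}(a), $Z$ is a stratum, and its type is $G(4,2,2)$.

Finally, let $\Gamma$ be cocompact.
Then $q_1,q_3\ge-a$ and \eqref{e423c} give $\lambda\le8/5$.
Let $k$ be the total degree of the fixed curves in $Z$.
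By Lemma~\ref{mono}, the determinant of the normal bundle of $Z$ has degree $-2=-8\lambda+3k/2$.
Together with $10\lambda\in\Z$, this gives $2\lambda\in\Z$ and $2\lambda\equiv2\pmod3$.
No such $\lambda$ lies in $(1,8/5]$.
\end{proof}

\subsection{Planes of degree at most one}

Let $Z$ be a plane with $\lambda\le1$.
By Lemmas~\ref{gauss}(b) and~\ref{small}(a), $Z=\B(V_0)/\Pi$ for a cocompact lattice $\Pi$, and $\lambda\in\{1/2,1\}$.

Every reflection of $\Pi$ is induced by a reflection of $\Gamma$ with root in $V_0$.
This is clear for $\lambda=1/2$, and for generic rank $0$.
For generic rank $1$, the stabilizer along a curve in $Z$ has rank at most $2$, and $Z$ is locally the image of one of its mirrors.
That image is singular for $A_2$ and $I_2(5)$.
The group $G(4,2,2)$ is excluded by Proposition~\ref{g423}, since two planes do not meet in a curve.
In $A_1^2$ and $B_2$ the orthogonal root gives the required reflection.

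The point stabilizers of $\Pi$ are generated by reflections.
They are therefore finite stabilizers of $\Gamma$ of rank at most $2$.
Let $n_0$ be the number of points of $Z$ where the group is $G(4,2,2)$.
Proposition~\ref{g423} gives $n_0\le4$, and $n_0=0$ if $\Gamma$ is cocompact.

The branch curve $B$ of $\B(V_0)\to Z$ has degree $k=6+6\lambda$.
A mirror has normal class $-L$, so the self-intersection of the sum of the mirrors gives
\[
(3+3\lambda)(3+4\lambda)=\sum_x\frac{\rho_x(\rho_x-1)}{|\Pi_x|},
\]
where $\rho_x$ is the number of mirrors through $x$.
For a dihedral group the term is half the Tjurina number of $B$ at $x$.
For $G(4,2,2)$ it is $15/8$, and the Tjurina number is $4$.
The total Tjurina number is thus $\mu=2(3+3\lambda)(3+4\lambda)+n_0/4$.
Let $\mathcal T=T_Z(-\log B)$, the sheaf of invariant vector fields.
Then $\chi(\mathcal T(j))=\chi(T_Z(j))-\chi(\cO_B(k+j))+\mu$, so
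\begin{equation}\label{chi}
\chi(\mathcal T)=-1+\frac{n_0}4\quad(\lambda=\tfrac12),\qquad\chi(\mathcal T(1))=-3+\frac{n_0}4\quad(\lambda=1).
\end{equation}

\begin{lemma}\label{h3}
The class $L-H$ is nef, and the group $H_3$ does not occur.
\end{lemma}

\begin{proof}
If $\lambda=1/2$, then $n_0=0$, and \eqref{chi} gives $H^1(\mathcal T)\ne0$.
This contradicts the rigidity of compact ball quotients \cite{CV}.
So $L-H$ is nef, and $a\le t$.

For $T=H_3$, \eqref{basic} gives $a\ge\frac{20}{17}t+\frac{45}{34}q_2$ and $a\ge\frac52t+\frac94q_1$.
By the first inequality $q_2<0$, so $C$ lies in a plane.
By the second, with $q_1\ge-a$, that plane has $\lambda\le13/10$.
It contains a point of type $H_4$, so it is not a stratum.
Lemma~\ref{gauss}(a) then gives $\lambda\ge2$, a contradiction.
\end{proof}

\begin{proposition}\label{strict}
Every plane has $\lambda>1$.
\end{proposition}

\begin{proof}
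Suppose $\lambda=1$.
The pullback of $\cO_Z(1)$ to $\B(V_0)$ has an invariant metric with the curvature of the tautological bundle.
This lifts $\Pi$ to a representation $W$ of signature $(1,2)$ whose tautological bundle descends to $\cO_Z(1)$.
Point stabilizers act on $W$ as reflection groups, with characters in $\Z[i]$ by Lemma~\ref{h3}.
For a representation $W'$ of $\Pi$, let $\mathcal E(W')$ be the vector bundle on $Z$ of invariant holomorphic sections.

\emph{Step 1: some conjugate of $W$ is unitary.}
Each mirror of $\Pi$ contains a point with an irreducible stabilizer of rank $2$.
Otherwise its image would be an immersed curve in $\PP^2$ with negative normal bundle.
So Lemma~\ref{period} applies to $\Pi$, and all roots stay positive in a conjugate that is not unitary.
The pullback of the tautological bundle by the period map of such a conjugate then descends to $\cO_Z(j)$, with $0<j\le1$.
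Hence the period map is an isometry, and the conjugation fixes the adjoint traces.
By Lemma~\ref{meyer} this cannot hold for all conjugates.
Let $W'$ be a unitary one.

\emph{Step 2: Euler characteristics.}
There are exact sequences
\[
0\to\cO(1)\to\mathcal E(W)\to\mathcal T(1)\to0,\qquad0\to\Omega^1_Z(-1)\to\mathcal E(W^*)\to\cO(-1)\to0 .
\]
By \eqref{chi}, $\chi(\mathcal E(W))=n_0/4$ and $\chi(\mathcal E(W^*))=0$.
By the holomorphic Lefschetz formula on a finite cover, these numbers depend only on the characters of the point stabilizers.
So $\mathcal E(W')$ and $\mathcal E(\overline{W'})$ have Euler characteristics $n_0/4$ and $0$, in some order.
Neither has a section.

In the Hodge decomposition of $H^1(\Pi,W)$, the last piece is $H^1(\mathcal T(1))$ \cite[Section~2]{Simpson}.
Galois conjugation preserves the dimension of group cohomology, so
\[
h^1(\mathcal E(W'))+h^1(\mathcal E(\overline{W'}))=\dim H^1(\Pi,W')\ge3-n_0/4 .
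\]
Hence $h^2(\mathcal E(W'))+h^2(\mathcal E(\overline{W'}))\ge3$.
After exchanging $W'$ and $\overline{W'}$, we may assume $h^2(\mathcal E(\overline{W'}))\ge2$.

\emph{Step 3: the splitting type.}
Let $\mathcal U$ be the dual of $\mathcal E(\overline{W'})$, so that $h^0(\mathcal U(-3))=h^2(\mathcal E(\overline{W'}))\ge2$.
Since $B$ has degree $12$, the bundle $\mathcal U$ has degree $6$.
On a general line $\overline{W'}$ is irreducible and unitary, so it has no holomorphic section.
The splitting type of $\mathcal U$ is therefore $(2,2,2)$, $(3,2,1)$ or $(4,1,1)$.
The first two give $h^0(\mathcal U(-3))\le1$.
So the type is $(4,1,1)$, and the sections of $\mathcal U(-3)$ lie in $\mathcal A(-3)$ for a saturated subsheaf $\mathcal A\simeq\cO(4)$ of $\mathcal U$.
Thus $h^2(\mathcal E(\overline{W'}))=3$, and $n_0\le4$ gives $h^1(\mathcal E(\overline{W'}))\ge2$.

\emph{Step 4: a pencil.}
By Hodge symmetry there are two independent closed holomorphic $1$-forms $\eta_1,\eta_2$ on the orbifold with values in $W'$.
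On a general line each gives a map $\cO(2)\to\mathcal U$, which must land in $\mathcal A$.
So locally $\eta_i=\omega_i\otimes v$, where $v$ generates $\mathcal A$.
Closedness gives $\omega_i\wedge\nabla v\equiv0$ modulo $v$, and $\nabla v\not\equiv0$ by irreducibility.
Hence $\eta_2=\varphi\eta_1$ for a nonconstant rational function $\varphi$, and $d\varphi\wedge\omega_1=0$.
It follows that $\mathcal A$ is flat along the fibers of $\varphi$.
But the group of a component of a general fiber is Zariski dense, so it acts irreducibly on $W'$.
This is a contradiction.
\end{proof}

\subsection{The groups \texorpdfstring{$G_{24}$ and $G(3,3,3)$}{G24 and G(3,3,3)}}

We now have $a<t$ on every curve.

\begin{lemma}\label{g333}
Neither $G_{24}$ nor $G(3,3,3)$ occurs.
\end{lemma}

\begin{proof}
For $G_{24}$, \eqref{basic} gives $a\ge2t+2q_1$, so $q_1<-a/2$.
For $\ell\le2$ we have $q_1\ge-a/3$.
Hence $C$ lies in a plane, $q_1\ge-a$, and $\lambda\le3/2$.
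The plane is not a stratum: a line in the representation of $G_{24}$ has inertia $\mu_2$, and there is no invariant of degree $2$.
Lemma~\ref{gauss}(a) gives $1+3a/14\le3/2$, so $a\le2$ and $x=-1$.
As $\Lambda_z\le\frac7{13}(w_z-\alpha_z)$, \eqref{reduced} gives $-13a\le13q_1\le7(a-2)-14t$.
Then $14t\le20a-14<14a$, a contradiction.

For $G(3,3,3)$, Proposition~\ref{two} and Lemma~\ref{cusp} show that every cusp of $C$ has $m_i=p_i=3$.
So \eqref{e333} applies.
Since $2\sigma$, $q_1$ and $a$ are integers, $\sigma\in\Z$ and $3\mid R$.
The inequality $a<t$ is equivalent to $3s>30-4R-13\sigma$.
Together with $a\ge1$ it gives $s>0$ and $a<4-(R+5\sigma)/3$.

Suppose $a=3$, so that $R=\sigma=0$.
The kernel of $\cN\to Q_{\{g_2\}}$ has degree $a-2-q_1=-5$.
Off the cusps it is $\cL^{-3}$ tensored with a flat bundle of rank $2$.
At a cusp, the coordinates of weight $1$ show that a frame of it is a flat frame times a power of the parameter.
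It is therefore projectively flat on $\PP^1$ and has even degree, a contradiction.
Thus every fixed curve of this type has a cusp and satisfies $a\le2$.

At such a cusp the curves of type $G(3,3,3)$ have nine tangent directions in the projective plane of the coordinates of weight $1$.
Three lie on each coordinate line, and none is a vertex.
So the tangent space of a coincidence plane contains at most three of them.
If the corresponding configuration has $0$, $1$ or $2$ triple points, it lies on $0$, $1$ or $2$ coincidence planes, and on at most $7$, $3$ or $0$ irreducible curves $\gamma_j$.
Curves with $a\le2$ thus account for at most seven of the nine directions.
\end{proof}

\subsection{Chern classes and the end of the proof}

The irreducible finite stabilizers are now
\begin{equation}\label{list}
\begin{gathered}
A_1;\qquad A_2,\ B_2,\ G(4,2,2);\qquad A_3,\ B_3,\ G(4,4,3),\ G(4,2,3);\\
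A_4,\ B_4,\ D_4,\ F_4,\ G(4,4,4),\ G(4,2,4),\ G_{29},\ G_{31}.
\end{gathered}
\end{equation}
By Lemma~\ref{cusp}, the weights of a cusp are, written as strings, one of
\begin{equation}\label{weights}
1111,\quad1112,\quad1122,\quad1222,\quad1124,\quad1144,\quad1224,\quad1244 .
\end{equation}

For a reflection group $G$ with degrees $e_i$, put $\theta_G=\prod(1-1/e_i)$ and $d_G=\sum e_i$.
Let $[G]$ be the sum of the strata of type $G$.
Below, $P,K,J$ run over all types of ranks $2,3,4$, reducible or not.
Let $n_{P,K}$ be the number of parabolic subgroups of type $P$ in $K$, let $s_X$ be the number of cusps, and put $c_j=c_j(T_X)$.

\begin{lemma}\label{chern}
After pairing with products of divisor classes,
\begin{align}
\sum_P\theta_P[P]&=c_2+4LH+10L^2,\label{c2}\\
\sum_K\theta_K[K]&=c_3+3Lc_2+6HL^2+10L^3,\label{c3}\\
s_X+\sum_J\theta_J[J]&=c_4+2Lc_3+3L^2c_2+4HL^3+5L^4,\label{c4}\\
\sum_P\frac{4(d_P-2)(d_P-3)}{|P|}[P]&=\mathscr B^2+2L\mathscr B,\label{self}\\
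\bigl(H+(d_P+3)L\bigr)[P]&=\sum_K(d_K-d_P-1)\frac{|P|\,n_{P,K}}{|K|}[K],\label{adj2}\\
\bigl(H+(d_K+2)L\bigr)[K]&=\sum_zw_z .\label{adj3}
\end{align}
The last sum runs over the special points of the normalized strata of type $K$.
\end{lemma}

\begin{proof}
These are the identities of \cite[Section~7]{NM7}; we check that their proofs apply to any lattice.
Let $Y$ be a general complete intersection of dimension $k<4$ of very ample divisors $A_i$, or the complement of the cusps if $k=4$.
The number $\theta_G$ is the proportion of elements of $G$ with no nonzero fixed vector in the span of the roots.
Burnside's formula on a torsion-free Galois cover gives $e(Y)=\sum_G\theta_G\,e_{\rm orb}(Y_G)$.
Here $Y_G$ is the preimage of $Y$ in the quotients of the fixed balls of type $G$, and the trivial group is included.
These quotients have finite volume, by Section~\ref{s-geom}.
So Gauss--Bonnet computes $e_{\rm orb}(Y_G)$ from the Chern polynomial $(1-L)^{5-\operatorname{rk}G}/\prod(1+A_i)$.
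Compare with $c(T_X)/\prod(1+A_i)$ and argue by induction on $k$.
This gives
\[
c_k=\sum_{\operatorname{rk}G\le k}(-1)^{k-\operatorname{rk}G}\binom{5-\operatorname{rk}G}{k-\operatorname{rk}G}\theta_G\,L^{k-\operatorname{rk}G}[G],
\]
with $s_X$ added on the right when $k=4$.
Inversion gives \eqref{c2}--\eqref{c4}.

Equation \eqref{self} counts ordered pairs of mirrors, each of normal class $-L$.
The proof of the second formula in \eqref{deg} does not use irreducibility, and gives \eqref{adj3}.
The same Jacobian, at the general point of a curve in a fixed surface, gives \eqref{adj2}.
\end{proof}

We need the following numerical result, which is \cite[Lemma~7.4]{NM7}.
Its proof is an explicit linear combination of the identities above, of intersection inequalities on $X_7$, and of the local relations in \cite[Proposition~7.3]{NM7}.
Those relations concern only finite quotients of $\PP^3$ and of polarized abelian threefolds, and involve no lattice.

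\begin{lemma}[Nakano--Matsukawa]\label{LP}
Suppose that the irreducible finite stabilizers lie in \eqref{list}, that the cusps have weights in \eqref{weights}, that $\mathscr B=10L+2H$, and that \eqref{c2}--\eqref{adj3} hold.
Then $L-\frac32H$ is not nef on $X_7$.
\end{lemma}

\begin{theorem}\label{seven}
No nonarithmetic lattice has quotient $X_7$.
\end{theorem}

\begin{proof}
A plane is the intersection of two divisors $Z_{\{i,j\}}$, so we may pair \eqref{c2} and \eqref{self} with it.
Put $k=10\lambda\in\Z$.
The left sides have denominators prime to $5$.
Up to integers, the right sides are $k(k+4)/10$ and $k(k+2)/5$.
Hence $5\mid k$.
By Proposition~\ref{strict}, every plane has $\lambda\ge3/2$.
So $L-\frac32H$ is nef, contrary to Lemma~\ref{LP}.
\end{proof}

Theorem~\ref{main} follows from Theorems~\ref{large} and~\ref{seven} for nonarithmetic lattices, and from \cite[Theorem~1.1]{NM7} and \cite[Theorem~1.1]{NMW} for arithmetic ones.

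\end{document}
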